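\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of unique wavelet sign retrieval from samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaifari, Bartolucci and Wellershoff proved that a real-valued signal $f\in L^2(\R)$ is determined up to sign by the magnitudes
\[
\{|\W_{\phi_j}f(\alpha^m\beta n,\alpha^m)| : j\in\{1,2,3\},\ m,n\in\Z\}
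\]
whenever $\beta\ln(\alpha)\le 4\pi/(1+4p)$ and the $\phi_j$ are pairwise independent real combinations of the Poisson wavelet of order $p$ and its Hilbert transform. Their proof depends on Seip's sampling and uniqueness theorems for weighted Bergman spaces. We give a short, self-contained proof from Plancherel's theorem, Poisson's integral formula and Euler's product for $\sinh$. The same argument covers the larger range $\beta\ln(\alpha)\le\pi/p$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}
In \emph{wavelet sign retrieval}, a real-valued signal $f\in L^2(\R,\R)$ is analyzed with a real-valued wavelet $\phi$, and only the magnitudes of the coefficients
\[
\W_\phi f(b,a):=a^{-\frac12}\int_\R f(x)\,\phi\Big(\frac{x-b}{a}\Big)\dd x,\qquad b\in\R,\ a>0,
\]
are recorded. The signals $f$ and $-f$ produce the same data, and one asks whether this is the only ambiguity. We consider the sampled problem, in which $(b,a)$ runs through a \emph{hyperbolic lattice}
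\[
\Lambda(\beta,\alpha):=\{(\alpha^m\beta n,\alpha^m):m,n\in\Z\},\qquad \alpha>1,\ \beta>0.
\]
The points with a given value of $m$ form a \emph{row} of the lattice.

\subsection{Prior work: sign retrieval through Bergman spaces}
The first sampled uniqueness theorems needed a bandlimited wavelet \cite{ADGT} or a bandlimited signal \cite{ABW1}. Alaifari, Bartolucci and Wellershoff \cite[Theorem~3.3]{ABW} removed both restrictions by using three wavelets
\begin{equation}\label{eq:wavelets}
\phi_j=\lambda_{j,1}P_p+\lambda_{j,2}\mathscr HP_p,\qquad j=1,2,3.
\end{equation}
Here the \emph{Poisson wavelet} of order $p>0$ and its Hilbert transform are given by
\[
\widehat{P_p}(\xi)=(2\pi)^{p+\frac12}|\xi|^pe^{-2\pi|\xi|},\qquad
\widehat{\mathscr HP_p}(\xi)=-i\operatorname{sgn}(\xi)\widehat{P_p}(\xi),
\]
and the vectors $\lambda_j=(\lambda_{j,1},\lambda_{j,2})\in\R^2$ are \emph{full spark}, that is, any two of them are linearly independent. They obtained uniqueness on $\Lambda(\beta,\alpha)$ for
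\begin{equation}\label{eq:old}
\beta\ln(\alpha)\le\frac{4\pi}{1+4p}.
\end{equation}

Their proof, the only one we know of, has two parts. The first is algebraic: two signals with the same data give rise to holomorphic functions $F$ and $G$ for which $F^2-G^2$ vanishes on the lattice. The second shows that $F^2-G^2$ vanishes everywhere, and this is where the difficulty lies. Using the isometry property of the continuous wavelet transform, they place $F^2-G^2$ in a weighted Bergman space. They then invoke two theorems of Seip \cite{Seip}: his sampling theorem when the inequality \eqref{eq:old} is strict, and his uniqueness theorem at the critical density when it is an equality.

\subsection{Our contribution: sign retrieval without Bergman spaces}
We keep the first part and replace the whole second part, including both of Seip's theorems, by one inequality. With
\[
d:=\frac{2\pi}{\beta\ln(\alpha)},
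\]
the function $H=F^2-G^2$ satisfies
\[
|H(iy)|\le \frac{C}{y-1}\,\eps^{d}\int_\R|H(x+i\eps)|\dd x,\qquad y>1,\quad \eps=\alpha^{-1},\alpha^{-2},\dots
\]
This follows by dividing out the zeros above the line $\Im z=\eps$, since each row contributes a factor of about $e^{-2\pi/\beta}$. By Plancherel's theorem the integral is $o(\eps^{-2p})$. Hence $H\equiv0$ as soon as $d\ge2p$, that is, for $\beta\ln(\alpha)\le\pi/p$. This range contains \eqref{eq:old}, and its endpoint needs no separate treatment.

The complete proof consists of Section~\ref{sec:prelim} and the few lines that follow Theorem~\ref{thm:main}. We add two complements, neither of which is used in the proof. Section~\ref{sec:sharp} shows that the constant $\pi/p$ is optimal. Appendix~\ref{sec:frame} checks directly that the wavelet system is a frame, as it is called in the statement of \cite[Theorem~3.3]{ABW}.

\subsection{Other related literature}
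The reduction to $F^2-G^2$ is taken from \cite{ABW}, where it was inspired by the multi-window method of Grohs, Liehr and Rathmair \cite{GLR}. Its pigeonhole step is the planar case of the complement property of Balan, Casazza and Edidin \cite{BCE}. Applying a Jensen-type inequality on growing subdomains is the classical way to restrict the zeros of functions of limited growth, see \cite{Hor} and \cite[Chapter~4]{HKZ}. The exponent $d$ is the density found by Seip \cite{Seip}, who works with an infinite product of quotients of sines, one for each row. The quotient in \eqref{eq:row} below is a factor of this kind, but we need only an upper bound for it, and only on the imaginary axis.

For the short-time Fourier transform, Sun and Zhou \cite{SZ} recently lowered the density required in \cite{GLR} to the optimal one, using Fock spaces and the Weierstrass $\sigma$-function. Wavelet phase retrieval from non-discrete measurements is studied in \cite{MW} and \cite{Fuhr}.

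\subsection*{Notation}
We identify $(b,a)$ with the point $b+ia$ of the upper half-plane $\C^+$. For a function $H$ on $\C^+$ and $y>0$, we write $H_y(x):=H(x+iy)$. The norm of $L^q(\R)$ is $\|\cdot\|_q$, and $\widehat f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}\dd x$. The parameters $p>0$, $\alpha>1$ and $\beta>0$ are fixed throughout.

\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson wavelets}
To $f\in L^2(\R,\R)$ we associate its Cauchy wavelet transform, normalized as
\begin{equation}\label{eq:F}
F(z):=\int_0^\infty\xi^p\widehat f(\xi)e^{2\pi iz\xi}\dd\xi,\qquad z\in\C^+.
\end{equation}
For $\Im z\ge\eps>0$, the integrand is dominated by $\xi^pe^{-2\pi\eps\xi}|\widehat f(\xi)|$, which is integrable by the Cauchy--Schwarz inequality. So $F$ is holomorphic on $\C^+$ and bounded on each half-plane $\Im z\ge\eps$. Plancherel's theorem and dominated convergence give
\begin{equation}\label{eq:plancherel}
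y^{2p}\|F_y\|_2^2=\int_0^\infty(y\xi)^{2p}e^{-4\pi y\xi}|\widehat f(\xi)|^2\dd\xi\longrightarrow0\qquad\text{as }y\to0.
\end{equation}
Since $\widehat f(-\xi)=\overline{\widehat f(\xi)}$, the identity in \eqref{eq:plancherel} also shows that the real-linear map $f\mapsto F$ is injective. Finally, in
\[
\W_{\phi_j}f(b,a)=\sqrt a\int_\R\widehat f(\xi)\,\overline{\widehat{\phi_j}(a\xi)}\,e^{2\pi ib\xi}\dd\xi
\]
the contributions of $\xi>0$ and $\xi<0$ are complex conjugates. Therefore
\begin{equation}\label{eq:coeff}
\W_{\phi_j}f(b,a)=2(2\pi a)^{p+\frac12}\Re\big[c_jF(b+ia)\big],\qquad c_j:=\lambda_{j,1}+i\lambda_{j,2}.
\end{equation}

\subsection{Zeros on a hyperbolic lattice}
Let $K$ be holomorphic on $\C^+$, and bounded and continuous on its closure. Suppose that $K$ vanishes on a finite set $Z\subset\C^+$. The Blaschke product
\[
B_Z(z):=\prod_{\zeta\in Z}\frac{z-\zeta}{z-\overline\zeta}
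\]
has modulus one on $\R$ and tends to one at infinity. Thus $K/B_Z$ is again bounded and holomorphic, and Poisson's integral formula for $K/B_Z$ yields
\begin{equation}\label{eq:poisson}
|K(z)|\le\prod_{\zeta\in Z}\left|\frac{z-\zeta}{z-\overline\zeta}\right|\cdot\frac1\pi\int_\R\frac{\Im z}{|z-u|^2}\,|K(u)|\dd u,\qquad z\in\C^+.
\end{equation}
All factors of the product are less than one, so \eqref{eq:poisson} extends to countable sets $Z$ by passing to the limit.

\begin{prop}\label{prop:key}
Let $H$ be holomorphic on $\C^+$ and bounded on each half-plane $\Im z\ge\eps>0$. If $H$ vanishes on $\Lambda(\beta,\alpha)$, then
\[
|H(iy)|\le\frac{C}{y-1}\,\eps^d\,\|H_\eps\|_1
\]
for all $y>1$ and $\eps=\alpha^{-N}$, $N=1,2,\dots$, where $C=e^{2\pi/(\beta(\alpha-1))}$.
\end{prop}

\begin{proof}
We apply \eqref{eq:poisson} to $K=H(\cdot+i\eps)$ at $z=i(y-\eps)$, with the $N$ rows of zeros
\begin{equation}\label{eq:zeros}
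\zeta_{a,n}=a\beta n+i(a-\eps),\qquad a\in\{1,\alpha^{-1},\dots,\alpha^{1-N}\},\quad n\in\Z.
\end{equation}
Fix $a$ and put $s=(y-a)/(a\beta)$ and $t=(y+a-2\eps)/(a\beta)$, so that $0<s<t$. By Euler's product $\sinh(\pi s)=\pi s\prod_{n\ge1}(1+s^2/n^2)$, this row contributes
\begin{equation}\label{eq:row}
\prod_{n\in\Z}\left|\frac{z-\zeta_{a,n}}{z-\overline{\zeta_{a,n}}}\right|
=\frac st\prod_{n\ge1}\frac{n^2+s^2}{n^2+t^2}
=\frac{\sinh(\pi s)}{\sinh(\pi t)}
\le e^{-\pi(t-s)}=e^{-\frac{2\pi}{\beta}\left(1-\frac\eps a\right)}.
\end{equation}
The numbers $\eps/a$ add up to less than $1/(\alpha-1)$. Hence the $N$ rows together contribute at most $Ce^{-2\pi N/\beta}=C\eps^d$. It remains to note that the Poisson kernel in \eqref{eq:poisson} is at most $1/(\pi\Im z)\le1/(y-1)$.
\end{proof}

\section{Main Results: Wavelet Sign Retrieval at the Optimal Density}

\subsection{Sampled wavelet sign retrieval}
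Since $4\pi/(1+4p)<\pi/p$, the following theorem contains \cite[Theorem~3.3]{ABW}.

\begin{thm}\label{thm:main}
Let $p>0$, $\alpha>1$ and $\beta>0$ satisfy
\[
\beta\ln(\alpha)\le\frac\pi p,
\]
and let $\phi_1,\phi_2,\phi_3$ be given by \eqref{eq:wavelets} with full spark vectors $\lambda_1,\lambda_2,\lambda_3\in\R^2$. If $f,g\in L^2(\R,\R)$ and
\[
|\W_{\phi_j}f(b,a)|=|\W_{\phi_j}g(b,a)|,\qquad j\in\{1,2,3\},\ (b,a)\in\Lambda(\beta,\alpha),
\]
then $f=\pm g$.
\end{thm}

\begin{proof}
Let $F$ and $G$ be associated with $f$ and $g$ by \eqref{eq:F}, and let $z$ be a lattice point. By \eqref{eq:coeff}, for each $j$ there is a sign $\sigma_j$ such that
\[
\Re\big[c_j(F(z)-\sigma_jG(z))\big]=0.
\]
Two of the three signs agree, and the corresponding two numbers $c_j$ are linearly independent over $\R$. Hence $F(z)=\pm G(z)$, and so $H:=F^2-G^2$ vanishes on $\Lambda(\beta,\alpha)$.

The assumption on the lattice says that $d\ge2p$. For $y>1$ and $\eps=\alpha^{-N}\to0$, Proposition~\ref{prop:key} and \eqref{eq:plancherel} therefore give
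\[
|H(iy)|\le\frac{C}{y-1}\,\eps^{2p}\big(\|F_\eps\|_2^2+\|G_\eps\|_2^2\big)\longrightarrow0.
\]
Thus $(F-G)(F+G)$ vanishes on a half-line. By the identity theorem, $F\equiv G$ or $F\equiv-G$, and so $f=\pm g$.
\end{proof}

\begin{ex}
Take $p=1$, $\alpha=2$ and the wavelets $P_1$, $\mathscr HP_1$, $P_1+\mathscr HP_1$. Condition \eqref{eq:old} allows translation steps up to $\beta=4\pi/(5\ln2)\approx3.63$, while Theorem~\ref{thm:main} allows steps up to $\beta=\pi/\ln2\approx4.53$.
\end{ex}

\begin{rmk}
The gain over \eqref{eq:old} comes from measuring $H$, a product of two square-integrable functions, in $L^1$. In \cite{ABW} it is measured in $L^2$, with one factor estimated in $L^\infty$. On the line $\Im z=\eps$ this costs a factor $\eps^{-1/2}$ and leads to the condition $d\ge2p+\frac12$, which is \eqref{eq:old}.
\end{rmk}

\subsection{Optimality of the density}\label{sec:sharp}
For the converse of Theorem~\ref{thm:main}, and only here, we quote two known facts. They concern the space $\mathcal B$ of holomorphic functions $U$ on $\C^+$ with $\int_0^\infty\|U_y\|_2^2\,y^{2p-1}\dd y<\infty$.
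\begin{itemize}
\item[(a)] Every element of $\mathcal B$ has the form \eqref{eq:F} for some $f\in L^2(\R,\R)$. This is the Paley--Wiener theorem for Bergman spaces \cite{DGM}.
\item[(b)] If $A>1$ and $\beta\ln(A)>2\pi/p$, then $\Lambda(\beta,A)$ is a set of interpolation for $\mathcal B$ \cite{Seip}. In particular, every finitely supported function on $\Lambda(\beta,A)$ is the restriction of an element of $\mathcal B$.
\end{itemize}

\begin{prop}
If $\beta\ln(\alpha)>\pi/p$, then there are $f,g\in L^2(\R,\R)$ with $f\ne\pm g$ such that $|\W_\phi f|=|\W_\phi g|$ on $\Lambda(\beta,\alpha)$ for every real linear combination $\phi$ of $P_p$ and $\mathscr HP_p$.
\end{prop}

\begin{proof}
The even rows form the lattice $\Lambda(\beta,\alpha^2)$, to which (b) applies. Choose $U\in\mathcal B$ equal to one at $i$ and to zero on the rest of this lattice. Then $U(z)(z-i)/(z+i)$ is a non-zero element of $\mathcal B$ that vanishes on all even rows. By (a) and \eqref{eq:coeff}, there is a non-zero $u\in L^2(\R,\R)$ whose coefficients $\W_\phi u$ vanish on the even rows. The coefficients of $v=u(\cdot/\alpha)$ then vanish on the odd rows. Take $f=u+v$ and $g=u-v$.
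\end{proof}

\appendix

\section{The frame property}\label{sec:frame}
That the sampled wavelets form a frame is a separate fact, which is deduced in \cite[Proposition~2.4]{ABW} from Seip's sampling theorem. Theorem~\ref{thm:main} does not depend on it. For completeness, we show that it also follows from \eqref{eq:poisson} and \eqref{eq:row}. We write $\lesssim$ and $\asymp$ for estimates whose constants do not depend on $f$.

\begin{prop}
If $\beta\ln(\alpha)<2\pi/p$ and the vectors $\lambda_j$ are full spark, then
\[
\sum_{j=1}^3\sum_{(b,a)\in\Lambda(\beta,\alpha)}|\W_{\phi_j}f(b,a)|^2\asymp\|f\|_2^2,\qquad f\in L^2(\R,\R).
\]
\end{prop}

\begin{proof}
For $k\in\Z$, put
\[
E_k=\alpha^{kp}\|F_{\alpha^k}\|_2,\qquad
S_k=\alpha^{k(p+\frac12)}\Big(\sum_{n\in\Z}|F(\alpha^k(\beta n+i))|^2\Big)^{\frac12}.
\]
By \eqref{eq:coeff}, the sum in the statement is comparable to $\|S\|_{\ell^2}^2$. The function $\sum_k(\alpha^k\xi)^{2p}e^{-4\pi\alpha^k\xi}$ of $\xi>0$ is positive, continuous and invariant under $\xi\mapsto\alpha\xi$, so \eqref{eq:plancherel} gives $\|E\|_{\ell^2}\asymp\|f\|_2$. The same holds with $F'$ and $p+1$ in place of $F$ and $p$. Applying the elementary inequality
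\[
\sum_{n\in\Z}|w(hn)|^2\le\frac2h\|w\|_2^2+2h\|w'\|_2^2
\]
to $w=F_{\alpha^k}$ and $h=\alpha^k\beta$, we obtain $\|S\|_{\ell^2}\lesssim\|f\|_2$. It remains to prove that $\|E\|_{\ell^2}\lesssim\|S\|_{\ell^2}$.

Let $\eps=\alpha^{-N}$, $x\in\R$ and $z=x+i(\alpha-\eps)$. From each row of \eqref{eq:zeros}, select the $L$ points nearest to $z$ with real part at most $x$ and the $L$ nearest with real part greater than $x$. Call the resulting set $Z_x$. Let $s$ and $t$ be as in \eqref{eq:row}, with $y=\alpha$. Since $(r^2+s^2)/(r^2+t^2)$ increases with $r\ge0$, the row contributes at most
\[
\prod_{n=1}^L\frac{n^2+s^2}{n^2+t^2}
\]
to $|B_{Z_x}(z)|$. As $L\to\infty$, this tends to $t/s$ times the product in \eqref{eq:row}. Moreover, $t/s\le(\alpha+a)/(\alpha-a)$, and the product of these bounds over $a=1,\alpha^{-1},\dots$ converges. We can therefore choose $L=L(N)$ so that
\[
|B_{Z_x}(z)|\le C_0\eps^d\qquad\text{for all }x\in\R,
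\]
where $C_0$ does not depend on $N$. Below, $C_N$ denotes constants that may depend on $N$ but not on $x$ or $f$.

Let $K=F(\cdot+i\eps)$ and $\tau(x)=\sum_{\zeta\in Z_x}|K(\zeta)|$. The function
\[
R=\sum_{\zeta\in Z_x}K(\zeta)\,\frac{B_{Z_x\setminus\{\zeta\}}}{B_{Z_x\setminus\{\zeta\}}(\zeta)}
\]
agrees with $K$ on $Z_x$. The points \eqref{eq:zeros} lie in the strip $0<\Im\zeta<1$ and their mutual distances are bounded below, so $|R|\le C_N\tau(x)$ on the closed upper half-plane. Applying \eqref{eq:poisson} to $K-R$ gives
\[
|F(x+i\alpha)|\le C_0\eps^d\,(Q*|F_\eps|)(x)+C_N\tau(x),
\]
where $Q$ is the Poisson kernel at height $\alpha-\eps$, so that $\|Q\|_1=1$. Each $Z_x$ has $2LN$ points, and each point belongs to $Z_x$ only for $x$ in an interval of length at most $2L\beta$. Taking $L^2$ norms in $x$ thus gives the case $k=0$ of
\[
E_{k+1}\le\alpha^pC_0\,\eps^{d-p}E_{k-N}+C_N\sum_{m=0}^{N-1}S_{k-m}.
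\]
The general case follows on replacing $F$ by $\alpha^{k(p+1/2)}F(\alpha^k\,\cdot)$. Since $d>p$, we may fix $N$ with $\alpha^pC_0\eps^{d-p}\le\frac12$. Taking $\ell^2$ norms in $k$, we conclude that $\|E\|_{\ell^2}\le2NC_N\|S\|_{\ell^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW1}
R.~Alaifari, F.~Bartolucci, and M.~Wellershoff, \emph{Phase retrieval of bandlimited functions for the wavelet transform}, Appl. Comput. Harmon. Anal. \textbf{64} (2023), 102--117.

\bibitem{ABW}
R.~Alaifari, F.~Bartolucci, and M.~Wellershoff, \emph{Unique wavelet sign retrieval from samples without bandlimiting}, arXiv:2302.08129.

\bibitem{ADGT}
R.~Alaifari, I.~Daubechies, P.~Grohs, and G.~Thakur, \emph{Reconstructing real-valued functions from unsigned coefficients with respect to wavelet and other frames}, J. Fourier Anal. Appl. \textbf{23} (2017), 1480--1494.

\bibitem{BCE}
R.~Balan, P.~Casazza, and D.~Edidin, \emph{On signal reconstruction without phase}, Appl. Comput. Harmon. Anal. \textbf{20} (2006), 345--356.

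\bibitem{DGM}
P.~Duren, E.~A. Gallardo-Guti\'errez, and A.~Montes-Rodr\'{\i}guez, \emph{A Paley--Wiener theorem for Bergman spaces with application to invariant subspaces}, Bull. Lond. Math. Soc. \textbf{39} (2007), 459--466.

\bibitem{Fuhr}
H.~F\"uhr, \emph{Phase retrieval for wavelet transforms in arbitrary dimensions}, arXiv:2612.03844.

\bibitem{GLR}
P.~Grohs, L.~Liehr, and M.~Rathmair, \emph{Multi-window STFT phase retrieval: lattice uniqueness}, J. Funct. Anal. \textbf{288} (2025), Paper No.~110733.

\bibitem{HKZ}
H.~Hedenmalm, B.~Korenblum, and K.~Zhu, \emph{Theory of Bergman spaces}, Graduate Texts in Mathematics, vol.~199, Springer, 2000.

\bibitem{Hor}
C.~Horowitz, \emph{Zeros of functions in the Bergman spaces}, Duke Math. J. \textbf{41} (1974), 693--710.

\bibitem{MW}
S.~Mallat and I.~Waldspurger, \emph{Phase retrieval for the Cauchy wavelet transform}, J. Fourier Anal. Appl. \textbf{21} (2015), 1251--1309.

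\bibitem{Seip}
K.~Seip, \emph{Regular sets of sampling and interpolation for weighted Bergman spaces}, Proc. Amer. Math. Soc. \textbf{117} (1993), 213--220.

\bibitem{SZ}
W.~Sun and M.~Zhou, \emph{Sampling density for multi-window STFT phase retrieval}, arXiv:2611.04877.

\end{thebibliography}

\end{document}
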